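\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}^{d}}
\newcommand{\mr}{\mathbb{R}^{d}}
\newcommand{\N}{\overline{N}}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the almost sure central limit theorem\\
for branching random walks in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles on $\mz$, $d\ge3$, walk and branch according to offspring laws
that are i.i.d.\ in time and space. Nakashima showed that if the normalized
population is bounded in $L^2$, then its diffusively rescaled spatial
distribution converges almost surely to a multiple of a Gaussian measure.
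We give a short, self-contained proof of this theorem under the same
hypotheses. One variance estimate and Doob's inequality take the place of
the method of moments.
\end{abstract}

\section{Introduction}

Throughout, $\mn=\{0,1,2,\ldots\}$, $|x|$ is the Euclidean norm of
$x\in\mr$, and $\|g\|$ is the supremum norm of a function $g$. The symbols
$C_b(\mr)$ and $C_c(\mr)$ stand for the continuous functions that are
bounded and compactly supported, respectively.

Almost sure central limit theorems for branching random walks with a fixed
offspring law are classical \cite{AK,Big}. When the offspring laws are
i.i.d.\ in time and space \cite{BGK}, particles at the same site reproduce
in a correlated way. For this model Yoshida \cite{Y} proved a central limit
theorem in $L^2$, for $d\ge3$ and under a second moment condition.
Nakashima \cite{N} obtained almost sure convergence under the same
condition. Heil, Nakashima and Yoshida \cite{HNY} treated the larger regular
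growth phase, with convergence in probability.

The only earlier proof of the almost sure statement that we know is the one
in \cite{N}. It follows Bolthausen's method of moments \cite{Bo}. The second
moments are represented by two Markov chains on sites and genealogies. A
martingale is attached to each monomial, and its increments are estimated by
splitting the two chains at their successive meetings. The Gaussian moments
are then identified by induction.

The proof below works directly with a bounded test function. For
$s\le t\le T$, the conditional mean of the population at time $T$ given
time $t$ is a martingale in $t$. We show that it hardly moves after time
$s$. If $s\ll\sqrt T$, its initial value is governed by the central limit
theorem for the simple random walk. If $t/T$ is close to $1$, its value at
time $t$ is close to the quantity we want. We need no genealogies,
Feynman--Kac formula, polynomial martingales or moment problem, and no sharp
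estimate of the replica overlap.

\subsection{Branching random walks in random environment}

The environment is an i.i.d.\ family $q=(q_{t,x})_{(t,x)\in\mn\times\mz}$ of
random probability measures on $\mn$. We denote its law, and the
corresponding expectation, by $Q$. Given $q$, let $X_{t,x}^i$ and
$K_{t,x}^i$ $(t\in\mn,\ x\in\mz,\ i\ge1)$ be mutually independent random
variables with the following laws.
\begin{itemize}
\item \emph{Spatial motion.} $X_{t,x}^i$ is uniform on the $2d$ unit vectors
of $\mz$.
\item \emph{Offspring.} $K_{t,x}^i$ has law $q_{t,x}$.
\end{itemize}
The $i$th particle at $(t,x)$ makes the step $X_{t,x}^i$ and is then
replaced by $K_{t,x}^i$ children. Thus the occupation numbers are given by
$N_{0,x}=\mathbf 1\{x=0\}$ and
\begin{equation}\label{model}
N_{t+1,y}=\sum_{x\in\mz}\sum_{i=1}^{N_{t,x}}
K_{t,x}^i\,\mathbf 1\{x+X_{t,x}^i=y\}.
\end{equation}
This is the construction of \cite{Y}. In \cite{N} the particles at a site
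are indexed by their ancestry instead of by $i$, which does not change the
law of $(N_{t,x})$.

We write $P$ and $E$ for the joint law of $(q,X,K)$ and its expectation, and
$\F_t$ for the $\sigma$-field generated by the variables with time index
less than $t$. Put $N_t=\sum_xN_{t,x}$, $m_{t,x}=\sum_kk\,q_{t,x}(k)$ and
\[
m=Q[m_{t,x}],\qquad
m^{(2)}=Q\Bigl[\sum_kk^2q_{t,x}(k)\Bigr],\qquad
\alpha=\frac{Q[m_{t,x}^2]}{m^2}\ge1 .
\]

\subsection{Properties and the theorem}

Set $\N_{t,x}=N_{t,x}/m^t$ and $\N_t=N_t/m^t$. By (\ref{model}), $\N_t$ is a
nonnegative martingale, so it converges almost surely to a finite limit
$\N_\infty$. Let $\pi_d$ be the probability that the simple random walk on
$\mz$ ever returns to its starting point, and let $\nu$ be the centered
Gaussian measure on $\mr$ with covariance matrix $\frac1dI$. We abbreviate
$\int f\,d\nu$ to $\nu(f)$.

\begin{theorem}[Nakashima {\cite[Theorem 1.3]{N}}]\label{CLT}
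Assume that
\begin{equation}\label{co}
d\ge3,\qquad m>1,\qquad m^{(2)}<\infty,\qquad \alpha<1/\pi_d .
\end{equation}
Then $E[\N_\infty]=1$ and, with probability one,
\begin{equation}\label{main}
\lim_{t\to\infty}\sum_{x\in\mz}f\Bigl(\frac{x}{\sqrt t}\Bigr)\N_{t,x}
=\N_\infty\,\nu(f)
\end{equation}
holds for every $f\in C_b(\mr)$.
\end{theorem}

\begin{remark}
The event $\{\N_\infty>0\}$ therefore has positive probability. Dividing
(\ref{main}) by $\N_t$, we see that almost surely on this event the
population density $N_{t,x}/N_t$, with space rescaled by $\sqrt t$,
converges weakly to $\nu$.
\end{remark}

\subsection{Relation to directed polymers and to earlier arguments}

The conditional mean $E[\N_{t,x}\mid q]$ is the normalized point-to-point
partition function of a directed polymer with weights $m_{t,x}$. For
polymers, almost sure diffusivity under a second moment condition goes back
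to \cite{IS,Bo,SZ}. In the whole weak disorder phase, convergence in
probability was proved by Comets and Yoshida \cite{CY}, and a short proof
was given by Lacoin \cite{L}. Junk \cite{J} obtained almost sure convergence
in that phase for a Brownian polymer, using a shear invariance that the
lattice lacks.

The devices that we combine are not new individually. Comparing the
population with its conditional mean given a much earlier generation is the
method of Asmussen and Kaplan \cite{AK}, and a comparison with an early time
also underlies \cite{CY,L}. Deducing a quenched limit theorem from variances
that are summable along a subsequence is familiar from the work of
Bolthausen and Sznitman \cite{BS}. Lemma~\ref{var} is a variance form of the
one-step second moment computation in \cite{Y}. The submultiplicative weight
in Lemma~\ref{overlap} is a standard tool of renewal theory. That lemma is
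weaker than the bound $O(t^{-d/2})$ for the overlap proved in \cite{Y,N},
but it is much easier and it suffices. No result of these papers is used
below.

\section{Proof of Theorem~\ref{CLT}}

We assume (\ref{co}) from now on.

\subsection{Preparation}

Let $(S_j)$ be a simple random walk started at $0$, with law $P_S$ and
expectation $E_S$. Let $p$ be its transition operator, so that
$p^jg(x)=\sum_yp^j(x,y)g(y)=E_S[g(x+S_j)]$. By symmetry,
\[
b_j:=P_S(S_{2j}=0)=\sum_{y}p^j(x,y)^2\qquad\text{for every }x\in\mz .
\]
Besides the central limit theorem for $S_j$, we use two classical facts
\cite{Sp}:
\begin{equation}\label{srw}
b_j=O(j^{-d/2}),\qquad \sum_{j\ge1}b_j=\frac{\pi_d}{1-\pi_d}.
\end{equation}
For a function $g$ on $\mz$ we write $\N_t(g)=\sum_xg(x)\N_{t,x}$. Only
sites with $|x|\le t$ contribute to this sum. All the $N_t$ are square
integrable, since $E[N_{t+1}^2\mid\F_t]\le m^{(2)}N_t^2$ by the
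Cauchy--Schwarz inequality. Put $c=m^{(2)}/m^2$.

\begin{lemma}\label{var}
Fix $T\in\mn$ and a bounded function $g$ on $\mz$, and let $g_t=p^{T-t}g$.
Then $M_t=\N_t(g_t)$, $0\le t\le T$, is a martingale, and for $t<T$,
\begin{equation}\label{inc}
E[(M_{t+1}-M_t)^2]\le(\alpha-1)\sum_xE[\N_{t,x}^2]\,g_t(x)^2
+c\,m^{-t}\,p^{t+1}(g_{t+1}^2)(0).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{model}),
\[
M_{t+1}=m^{-t-1}\sum_x\sum_{i=1}^{N_{t,x}}\xi_x^i,
\qquad\text{where }\ \xi_x^i=K_{t,x}^i\,g_{t+1}(x+X_{t,x}^i).
\]
The families $(\xi_x^i)_{i\ge1}$, $x\in\mz$, are independent of each other
and of $\F_t$. Given $q_{t,x}$, the $\xi_x^i$ are i.i.d.\ with mean
$m_{t,x}\,g_t(x)$. Hence, for $i\ne j$,
\[
E[\xi_x^i]=m\,g_t(x),\qquad
E[(\xi_x^i)^2]=m^{(2)}p(g_{t+1}^2)(x),\qquad
\operatorname{Cov}(\xi_x^i,\xi_x^j)=(\alpha-1)m^2g_t(x)^2 .
\]
The first identity gives $E[M_{t+1}\mid\F_t]=M_t$. As $T$ and $g$ are
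arbitrary, it follows that $E[\N_t(h)]=p^th(0)$ for all $t$ and all bounded
$h$. The other two identities give
\[
\operatorname{Var}(M_{t+1}\mid\F_t)\le m^{-2t-2}\sum_x
\Bigl\{N_{t,x}^2(\alpha-1)m^2g_t(x)^2+N_{t,x}\,m^{(2)}p(g_{t+1}^2)(x)\Bigr\}.
\]
Taking expectations yields (\ref{inc}).
\end{proof}

We first apply this to point masses, to bound the mean overlap
$r_t=\sum_xE[\N_{t,x}^2]$. This is the only step that uses the condition
$\alpha<1/\pi_d$.

\begin{lemma}\label{overlap}
There is an $a>0$ such that $\sum_{t\ge0}(1+t)^ar_t<\infty$.
\end{lemma}

\begin{proof}
Take $g=\mathbf 1_{\{y\}}$ in Lemma~\ref{var}, so that
$g_t(x)=p^{T-t}(x,y)$, $M_0=p^T(0,y)$ and $M_T=\N_{T,y}$. Insert (\ref{inc})
into $E[M_T^2]=M_0^2+\sum_{t<T}E[(M_{t+1}-M_t)^2]$ and sum over $y$. We
obtain
\begin{equation}\label{ren}
r_T\le b_T+(\alpha-1)\sum_{t<T}r_t\,b_{T-t}+c\sum_{t<T}m^{-t}\,b_{T-t-1}.
\end{equation}
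Let $w_t=(1+t)^a$ and $B=\sum_{j\ge1}w_jb_j$. By (\ref{srw}), $B$ is finite
for $a<1/2$ and tends to $\pi_d/(1-\pi_d)$ as $a\downarrow0$. The condition
$\alpha<1/\pi_d$ says exactly that $(\alpha-1)\pi_d/(1-\pi_d)<1$. So we can
fix $a\in(0,1/2)$ with $(\alpha-1)B<1$.

Multiply (\ref{ren}) by $w_T$, use $w_{s+t}\le w_sw_t$, and sum over
$T\le n$. The finite sum $R_n=\sum_{T\le n}w_Tr_T$ then satisfies
\[
R_n\le(1+B)+(\alpha-1)B\,R_n+c\,(1+B)\sum_{t\ge0}w_{t+1}m^{-t}.
\]
The last series converges because $m>1$. Hence $\sup_nR_n<\infty$.
\end{proof}

\subsection{A maximal inequality}

\begin{proposition}\label{max}
Let $a$ be as in Lemma~\ref{overlap}. There is a constant $C$ such that, for
all $1\le s\le T$ and all bounded functions $g$ on $\mz$,
\[
E\Bigl[\max_{s\le t\le T}\bigl|\N_t(p^{T-t}g)-\N_s(p^{T-s}g)\bigr|^2\Bigr]
\le C\,\|g\|^2\,s^{-a}.
\]
\end{proposition}

\begin{proof}
By Doob's $L^2$ inequality, (\ref{inc}) and $\|g_t\|\le\|g\|$, the left-hand
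side is at most
\[
4\|g\|^2\sum_{t\ge s}\bigl((\alpha-1)r_t+c\,m^{-t}\bigr)
\le4\|g\|^2s^{-a}\sum_{t\ge0}(1+t)^a\bigl((\alpha-1)r_t+c\,m^{-t}\bigr).
\]
The last series is finite by Lemma~\ref{overlap}.
\end{proof}

The case $g\equiv1$, $s=1$ shows that the martingale $\N_t$ is bounded in
$L^2$. Consequently $E[\N_\infty]=1$.

\subsection{Proof of the result}

Write $f_{[t]}(x)=f(x/\sqrt t)$, so that the sum in (\ref{main}) is
$\N_t(f_{[t]})$. Suppose first that $f$ has Lipschitz constant $L$ and
vanishes outside $\{|x|\le R\}$. Fix an integer $\ell>1/a$ and put
\[
s_k=k^{\ell},\qquad T_k=k^{3\ell},\qquad
h_{k,t}=p^{T_k-t}f_{[T_k]}\quad(t\le T_k).
\]
We claim that the following three quantities tend to $0$ as $k\to\infty$,
the first one almost surely:
\begin{align*}
\Delta_k&=\max_{s_k\le t\le T_k}
   \bigl|\N_t(h_{k,t})-\N_{s_k}(h_{k,s_k})\bigr|,\\
\delta_k&=\max_{|x|\le s_k}\bigl|h_{k,s_k}(x)-\nu(f)\bigr|,\\
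\varepsilon_k&=\max_{T_{k-1}<t\le T_k}\bigl\|h_{k,t}-f_{[t]}\bigr\| .
\end{align*}
For the first, Proposition~\ref{max} gives
$E[\sum_k\Delta_k^2]\le C\|f\|^2\sum_kk^{-\ell a}<\infty$. For the second,
\[
\delta_k\le\frac{Ls_k}{\sqrt{T_k}}
+\Bigl|E_S\Bigl[f\Bigl(\frac{S_{T_k-s_k}}{\sqrt{T_k}}\Bigr)\Bigr]-\nu(f)\Bigr|,
\]
which tends to $0$ by the central limit theorem for $S_j$, because
$s_k/\sqrt{T_k}\to0$. For the third, note that for $1\le t\le T$,
\[
\|p^{T-t}f_{[T]}-f_{[T]}\|\le L\sqrt{1-t/T},\qquad
\|f_{[T]}-f_{[t]}\|\le LR\bigl(\sqrt{T/t}-1\bigr).
\]
The former bound follows from $E_S|S_j|\le\sqrt j$. The latter holds because
both functions vanish for $|x|>R\sqrt T$. Since $T_{k-1}/T_k\to1$, we get
$\varepsilon_k\to0$, and the claim is proved.

Now let $k\ge3$ and $T_{k-1}<t\le T_k$. Then $t\ge s_k$, and all particles
at time $s_k$ lie in $\{|x|\le s_k\}$. The triangle inequality gives
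\[
\bigl|\N_t(f_{[t]})-\N_{s_k}\,\nu(f)\bigr|
\le\varepsilon_k\N_t+\Delta_k+\delta_k\N_{s_k}.
\]
Both $\N_t$ and $\N_{s_k}$ converge almost surely to $\N_\infty<\infty$, so
(\ref{main}) holds almost surely for this $f$.

It remains to pass to all of $C_b(\mr)$. Choose a countable set of compactly
supported Lipschitz functions that is dense in $C_c(\mr)$ for $\|\cdot\|$.
With probability one, $\N_t\to\N_\infty<\infty$ and (\ref{main}) holds for
every function in this set. On that event (\ref{main}) extends to
$C_c(\mr)$, because $|\N_t(f_{[t]})|\le\|f\|\N_t$. Finally, let
$f\in C_b(\mr)$ and $\chi\in C_c(\mr)$ with $0\le\chi\le1$. Then
\[
\bigl|\N_t(f_{[t]})-\N_t((f\chi)_{[t]})\bigr|
\le\|f\|\bigl(\N_t-\N_t(\chi_{[t]})\bigr).
\]
Applying (\ref{main}) to $f\chi$ and to $\chi$, we find on the same event
that
\[
\limsup_{t\to\infty}\bigl|\N_t(f_{[t]})-\N_\infty\,\nu(f)\bigr|
\le2\|f\|\,\N_\infty\bigl(1-\nu(\chi)\bigr).
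\]
Letting $\chi\uparrow1$ proves Theorem~\ref{CLT}. \qed

\end{document}
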